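\documentclass[12pt]{article}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

\title{A restriction theorem for theta divisors of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Raynaud discovered that a semistable vector bundle on a curve need not have a theta divisor. We prove that this does not happen for a semistable sheaf on a normal complex projective variety, once it is restricted to a general complete intersection curve of large degree: general twists by line bundles have the cohomology predicted by Riemann--Roch. The required degree depends on the sheaf only through its rank, and it does so polynomially.

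As an application, we decide the Minimal Resolution Conjecture for points on such curves. It holds if and only if the syzygy bundle of the ambient variety is semistable.

\tableofcontents

\section{Introduction}

Let $W$ be a vector bundle on a smooth connected complex projective curve $C$ of genus $g$. We say that $W$ satisfies \emph{Raynaud's condition} if, for every $e\in\mathbb{Z}$ and a general $L\in\Pic^e(C)$,
\begin{equation}\tag{R}\label{R}
h^0(C,W\otimes L)=\max\{0,\chi(W\otimes L)\}.
\end{equation}
When the slope of $W$ is an integer, (\ref{R}) says that the locus $\{L: H^0(W\otimes L)\neq0\}$ in $\Pic^{g-1-\mu(W)}(C)$ is a divisor, the \emph{theta divisor} of $W$. This paper is about condition (\ref{R}) for bundles which come from a variety of higher dimension.

A bundle with a theta divisor is semistable. Raynaud \cite{Ray} proved that semistability implies (\ref{R}) in rank two, and in rank three on a general curve. He also constructed semistable bundles without a theta divisor on every curve of genus at least two. Such bundles form the base locus of the generalized theta linear system. More examples were found by Popa \cite{Popa} and Pauly \cite{Pauly}, but no description of this locus is known, see the survey \cite{Bea}. Faltings \cite{Fal} showed that semistability does become a cohomological condition if one twists by bundles of higher rank, and Popa--Roth \cite{PR} bounded the rank which is needed.

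On a variety of higher dimension, the theorems of Mehta--Ramanathan \cite{MR} and Flenner \cite{Fle} say that a semistable sheaf stays semistable on a general curve of large degree. They leave open whether the restriction can be one of Raynaud's exceptional bundles. Results about general curves or general bundles do not help, because both the curve and the restricted bundle are very special in moduli. We settle this question.

Let $X$ be a normal complex projective variety of dimension $n\geq2$, with a very ample divisor $H$. The slope of a torsion-free sheaf $E$ is $\mu(E):=c_1(E)\cdot H^{n-1}/\rk E$, and (semi)stability always refers to this slope. A \emph{curve of multidegree} $(l_1,\dots,l_{n-1})$ is an intersection of divisors from $|l_1H|,\dots,|l_{n-1}H|$. A general such curve is smooth and connected, and it avoids the singularities of $X$ and of $E$.

\begin{thm}\label{main}
For every $r\geq1$ there is an integer $l_0=l_0(X,H,r)$, bounded by a polynomial in $r$, with the following property. If $E$ is a semistable torsion-free sheaf of rank at most $r$ on $X$, and $C$ is a general curve of multidegree $(l_1,\dots,l_{n-1})$ with all $l_i\geq l_0$, then $E|_C$ satisfies \emph{(\ref{R})}. For $n=2$, one can take $l_0=40\,(H^2)^2\,r^9$.
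\end{thm}

\begin{rem}
a) The bound does not involve the Chern classes of $E$. To the best of our knowledge, the statement is new even for $X=\PP^2$ and with $l_0$ allowed to depend on $E$.

b) The bound must grow with $r$, even for bundles which are semistable on every curve, see Section \ref{s_ex}. We do not obtain the optimal rate of growth.
\end{rem}

For an arbitrary torsion-free sheaf $E$ of rank $r$, let $\mu_1\geq\dots\geq\mu_r$ be its Harder--Narasimhan slopes, each repeated according to the rank of the corresponding factor. They determine the cohomology of general twists exactly.

\begin{thm}\label{formula}
Let $C$ be a general curve of multidegree $(l_1,\dots,l_{n-1})$ with all $l_i\geq l_0(X,H,r)$, and let $g$ be its genus. For every $e\in\mathbb{Z}$ and a general $L\in\Pic^e(C)$,
\begin{equation}\label{eq_formula}
h^0(C,E\otimes L)=\sum_{i=1}^r\max\{0,\ l_1\cdots l_{n-1}\,\mu_i+e+1-g\}.
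\end{equation}
In particular, if $r$ divides $l_1\cdots l_{n-1}$, then $E$ is semistable if and only if $H^0(C,E\otimes L)=H^1(C,E\otimes L)=0$ for some line bundle $L$ on $C$.
\end{thm}

The last assertion is a form of the criterion of Faltings in which line bundles suffice.

Our application concerns free resolutions of points. Let $C\subset\PP^N$ be a smooth nondegenerate curve with Hilbert polynomial $P$. Let $\Gamma\subset C$ be a general set of $\gamma\gg0$ points, and define $u$ by $P(u-1)\leq\gamma<P(u)$. The Betti table of $\Gamma$ consists of that of $C$ and of two more rows, with indices $u-1$ and $u$. The \emph{Minimal Resolution Conjecture} for $C$, formulated by Musta\c{t}\u{a} \cite{Mus}, predicts that
\begin{equation}\label{mrc}
b_{i+1,u-1}(\Gamma)\cdot b_{i,u}(\Gamma)=0\qquad\text{for all $i$ and all }\gamma\gg0.
\end{equation}
Farkas--Musta\c{t}\u{a}--Popa \cite{FMP} proved it for canonical curves, and showed that it fails for linearly normal curves of genus at least four and large degree. Farkas--Larson \cite{FL} treated general Brill--Noether curves of large degree. We obtain a complete answer for the general curves of large multidegree on any normal variety.

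\begin{thm}\label{thm_mrc}
Let $X\subset\PP^N$ be a normal nondegenerate variety of dimension $n\geq2$, and put $M:=\Omega_{\PP^N}(1)|_X$. Let $C\subset X$ be a general curve of multidegree $(l_1,\dots,l_{n-1})$ with all $l_i$ large enough. Then \emph{(\ref{mrc})} holds for $C$ if and only if $M$ is semistable.
\end{thm}

For instance, $M$ is stable for linearly normal K3 surfaces \cite{Cam}, and for any smooth surface embedded by a high power of an ample line bundle \cite{ELM}.

We now describe the proof of Theorem \ref{main} for a stable sheaf on a surface. As in \cite{MR}, we degenerate $C$ to a union of curves $C_i$ of smaller degree. Semicontinuity alone is useless here, since (\ref{R}) may fail on each $C_i$ and the failures add up. The gain comes from the gluing parameters of the line bundle at the nodes. If these parameters do not remove the excess cohomology, we find twisted sections $s_i$ of $E|_{C_i}$ and $s'_j$ of $E^\vee|_{C_j}$ which are orthogonal at a point of $C_i\cap C_j$, for all $i\neq j$. These sections lie in spaces whose dimension is bounded in terms of $r$ alone. When there are many components, some $s_i$ and $s_j'$ are therefore algebraically independent over a suitable field. Their orthogonality then forces $s_i$ into a proper subsheaf of $E$, and stability rules this out.

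Section \ref{s_twist} bounds the cohomology of general twists independently of the genus. Section \ref{s_glue} studies the gluing, and Section \ref{s_orth} proves the non-orthogonality of independent sections. Theorem \ref{main} is proved for surfaces in Section \ref{s_surf}. The general case and Theorems \ref{formula}, \ref{thm_mrc} follow in Section \ref{s_high}. Section \ref{s_ex} contains examples and questions.

\textbf{Notation.} A property is \emph{general} if it holds on a dense Zariski open set. We write $\mu_{\max}$ for the largest slope of a nonzero subsheaf, and $K_C$ for the canonical bundle of $C$. For a bundle $W$ and a line bundle $L$ on a curve of genus $g$, we put
\[
\nu(W\otimes L):=\chi(W\otimes L)/\rk W=\mu(W)+\deg L+1-g .
\]

\section{Sections of general twists on a curve}\label{s_twist}

Here we show that (\ref{R}) can only fail by an amount which depends on the rank.

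We begin with three elementary observations. First, the vanishing of $H^0$ for a general twist passes to smaller degrees, and that of $H^1$ to larger degrees. So it is enough to check (\ref{R}) in the one or two \emph{critical degrees}, where $|\nu(W\otimes L)|<1$. Second, it follows that (\ref{R}) is open in families of bundles on smooth curves. Third, line bundles satisfy (\ref{R}), and (\ref{R}) is preserved by extensions of bundles of equal slope.

The next proof uses the subsheaf generated by global sections, as in \cite{Ray}, together with a stationarity argument of a kind familiar from the theory of secant varieties, cf. \cite{Adl}.

\begin{lem}\label{vanish}
Let $W$ be a bundle of rank $r$ on a smooth connected projective curve $C$ of genus $g$. If $\mu_{\max}(W)+e\leq g-r$, then $H^0(W\otimes L)=0$ for a general $L\in\Pic^e(C)$.
\end{lem}

\begin{proof}
Let $\varphi(j)$ be the value of $h^0(W\otimes L)$ for a general $L\in\Pic^j(C)$. Let $W_L\subset W$ be the smallest subbundle such that $W_L\otimes L$ contains all sections of $W\otimes L$. Evaluation of these sections at a general point $x$ has rank $\rk W_L$, and $L(-x)$ is again general. Hence
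\[
\rho(j):=\rk W_L=\varphi(j)-\varphi(j-1).
\]
Since $W_L\subset W_{L(x)}$, the function $\rho$ is non-decreasing.

Assume that $\varphi(e)>0$. Then $1\leq\rho(e)\leq\dots\leq\rho(e+r)\leq r$, so $\rho(j)=\rho(j+1)$ for some $j$ with $e\leq j\leq e+r-1$. Thus $W_L=W_{L(x)}=W_{L(x-y)}$ for general $L\in\Pic^j(C)$ and $x,y\in C$. Two general points of $\Pic^j(C)$ are joined by $g$ general moves $L\mapsto L(x-y)$. Therefore $F:=W_L$ does not depend on the general $L$.

All sections of $W\otimes L$ and of $W\otimes L(x)$ take values in $F$, so
\[
h^0(F\otimes L(x))=h^0(F\otimes L)+\rk F.
\]
By Riemann--Roch and Serre duality, every section of $F^\vee\otimes K_C\otimes L^{-1}$ vanishes at the general point $x$. Hence $H^1(F\otimes L)=0$, and
\[
0<\varphi(j)=\rk F\cdot(\mu(F)+j+1-g)\leq\rk F\cdot(\mu_{\max}(W)+e+r-g)\leq0,
\]
a contradiction.
\end{proof}

\begin{cor}\label{bound}
If $W$ is semistable of rank $r$, and $L$ is general with $|\nu(W\otimes L)|\leq2$, then $h^0(W\otimes L)$ and $h^1(W\otimes L)$ are at most $r(r+1)$.
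\end{cor}

\begin{proof}
Subtracting $r+1$ general points from $L$ kills all sections by Lemma \ref{vanish}, and each point lowers $h^0$ by at most $r$. The bound for $h^1$ follows by Serre duality.
\end{proof}

\section{Gluing line bundles on a reducible curve}\label{s_glue}

In this section we bound the cohomology on a smooth curve by the kernel of a bilinear form attached to a nodal degeneration. We use the following standard fact.

\begin{lem}\label{linalg}
Let $A,B:U\to U'$ be linear maps of finite-dimensional spaces, and let $\bar B:\ker A\to\coker A$ be induced by $B$. Then $\dim\ker(A+\epsilon B)\leq\dim\ker\bar B$ for general $\epsilon\in\C$.
\end{lem}

\begin{proof}
In suitable bases, $A$ is block diagonal with blocks $I$ and $0$. The Schur complement of the first block of $A+\epsilon B$ is $\epsilon(\bar B+O(\epsilon))$, which has rank at least $\rk\bar B$ for small $\epsilon\neq0$.
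\end{proof}

Let $E$ be a torsion-free sheaf on a normal projective surface $S$. Let $S^\circ$ be the locus where $S$ is smooth and $E$ is locally free. Consider a linear system $\Lambda$ on $S$ whose general member is smooth and connected. Suppose that $\Lambda$ contains a nodal curve $C_1\cup\dots\cup C_m\subset S^\circ$ with smooth components. Given line bundles $L_i$ on $C_i$, we put
\[
U_i:=H^0(C_i,E\otimes L_i),\qquad U_i':=H^0(C_i,E^\vee\otimes K_{C_i}\otimes L_i^{-1})=H^1(C_i,E\otimes L_i)^\vee .
\]

Orient each node $x$, that is, order the two components $C_{i(x)},C_{j(x)}$ through it. Fix an isomorphism between the fibers at $x$ of $L_{i(x)}$ and $L_{j(x)}(x)$. Together with the residue on $C_{j(x)}$, it turns the contraction of $s\in U_{i(x)}$ and $s'\in U'_{j(x)}$ at $x$ into a number $\langle s,s'\rangle_x$. For a collection of complex numbers $t=(t_x)$, we define a bilinear form on $\bigoplus U_i\times\bigoplus U_j'$ by
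\begin{equation}\label{Phi}
\Phi_t(s,s'):=\sum_x t_x\,\langle s_{i(x)},s'_{j(x)}\rangle_x .
\end{equation}
We write $\ker\Phi_t\subset\bigoplus U_i$ for its left kernel.

\begin{prop}\label{glue}
For every $t$, a general $C\in\Lambda$ and a general line bundle $L$ on $C$ with $\chi(L)=\sum\chi(L_i)$ satisfy
\[
\chi(E\otimes L)=\sum\chi(E\otimes L_i),\qquad h^0(C,E\otimes L)\leq\dim\ker\Phi_t .
\]
\end{prop}

\begin{rem}
For $t=0$ this is the usual fact that a direct image from the normalization is a limit of line bundles on nearby smooth curves, cf. \cite{CLV}.
\end{rem}

\begin{proof}
The first identity is Riemann--Roch. Let $P_j\subset C_j$ be the set of nodes with $j(x)=j$. Consider the maps
\[
A,\ B_t:\ \bigoplus_jH^0(C_j,E\otimes L_j(P_j))\longrightarrow\bigoplus_x\big(E\otimes L_{j(x)}(x)\big)\big|_x,
\]
given by $A(s)_x:=s_{j(x)}(x)$ and $B_t(s)_x:=t_x\,s_{i(x)}(x)$. The long exact sequence shows that $\ker A=\bigoplus U_j$ and that $\coker A$ embeds in $\bigoplus (U'_j)^\vee$. By Serre duality, the map $\ker A\to\coker A$ induced by $B_t$ is $s\mapsto\Phi_t(s,\cdot)$. Lemma \ref{linalg} and semicontinuity give a collection $t'$, with all $t'_x\neq0$, such that $\dim\ker(A-B_{t'})\leq\dim\ker\Phi_t$.

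Glue the line bundles $L_j(P_j)$ at the nodes by the isomorphisms $t'_x$. The result is a line bundle $\mathscr{L}$ on $\bigcup C_j$ with $\chi(\mathscr{L})=\sum\chi(L_j)$ and $H^0(E\otimes\mathscr{L})=\ker(A-B_{t'})$.

Choose a small disc in $\Lambda$, centered at $\bigcup C_j$, whose other points are smooth curves in $S^\circ$. The bundle $\mathscr{L}$ is given by a divisor supported at smooth points, and local sections through these points extend it to the family. By semicontinuity, the required inequality holds for one pair $(C,L)$ with $C$ smooth. These pairs form an irreducible variety, so it holds for the general pair.
\end{proof}

\section{Sections on independent curves are not orthogonal}\label{s_orth}

This section contains the only step which uses stability. We need the following case of Flenner's theorem.

\begin{thm}[{\cite{Fle}, cf. \cite[Theorem 7.1.1]{HL}}]\label{flenner}
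Let $F$ be a semistable torsion-free sheaf of rank $r$ on a normal complex projective variety of dimension $n\geq2$, with $H$ very ample. If
\[
\frac1a\bigg(\binom{a+n}{n}-a-1\bigg)>H^n\cdot\max\Big\{\frac{r^2-1}{4},1\Big\},
\]
then $F$ is semistable on a general member of $|aH|$.
\end{thm}

The left-hand side is at least $(a+1)/2$. Hence, for $r\geq2$, any $a\geq H^n r^3$ works for all sheaves of rank at most $r$.

Until the end of the section, $S$ is a normal projective surface, $d:=H^2$, and $E$ is a \emph{stable} torsion-free sheaf of rank $r\geq2$. For integers $a$ and $e$, let $\mathcal{P}_{a,e}$ be the irreducible variety of pairs $(C,L)$, where $C\in|aH|$ is a smooth curve in $S^\circ$ and $L\in\Pic^e(C)$. We call $(a,e)$ the \emph{type} of the pair. A type is \emph{admissible} if
\begin{equation}\label{adm}
a\geq dr^3\qquad\text{and}\qquad|\nu(E|_C\otimes L)|\leq2 .
\end{equation}

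We use the language of generic points. Fix an algebraically closed field $k_0\subset\C$, of finite transcendence degree over $\mathbb{Q}$, over which $S$, $H$ and $E$ are defined. Below, a field denoted by the letter $k$ is algebraically closed, lies between $k_0$ and $\C$, and has finite transcendence degree. We write $k\langle w\rangle$ for the algebraic closure of $k(w)$. A complex point of a variety is \emph{generic over $k$} if it lies in no proper closed subset defined over $k$. The Harder--Narasimhan filtration of a sheaf defined over $k$ is defined over $k$. Semistability and vanishing of cohomology are open conditions. So the conclusions of Theorem \ref{flenner} and Lemma \ref{vanish} for such a sheaf hold at every pair which is generic over $k$.

\begin{prop}\label{nonorth}
Let $k_1,k_2\supset k$ be algebraically independent over $k$. Let $(C,L)$ and $(D,N)$ be pairs of admissible types, both generic over $k$, and defined over $k_1$ and $k_2$ respectively. Let
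\[
s\in H^0(C,E\otimes L),\qquad s'\in H^0(D,E^\vee\otimes K_D\otimes N^{-1})
\]
be nonzero sections, defined over $k_1$ and $k_2$ respectively. Then the contraction of $s(x)$ and $s'(x)$ is nonzero at every $x\in C\cap D$.
\end{prop}

\begin{proof}
By independence, $D$ is generic over $k_1$, so it contains no $k_1$-point of $S$. Thus $x$ is a generic point of $C$ over $k_1$. In the same way, it is a generic point of $D$ over $k_2$. It is also a generic point of $S$ over $k$, because a curve defined over $k$ meets $C$ only in $k_1$-points. So
\[
K:=k(x),\qquad K_1:=k_1(x),\qquad K_2:=k_2(x)
\]
are the function fields of $S$, $C$ and $D$ over $k$, $k_1$ and $k_2$.

We claim that $K_1$ and $K_2$ are linearly disjoint over $K$. Let $\alpha_i$ be the transcendence degree of $k_i$ over $k$. Then $K_i$ has transcendence degree $\alpha_i-1$ over $K$. Since $x$ is algebraic over $k_1k_2$, the field $K_1K_2$ has transcendence degree $\alpha_1+\alpha_2-2$ over $K$. Thus $K_1$ and $K_2$ are algebraically independent over $K$.

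Next, let $K'\subset K_2$ be a finite extension of $K$, and let $\pi:S'\to S$ be the normalization of $S$ in $K'$. It is defined over $k$. The inclusion $K'\subset K_2$ gives a rational section of $\pi^{-1}(D)\to D$. But $D$ is generic over $k$, so $\pi^{-1}(D)$ is irreducible by Bertini's theorem, and it is generically \'etale over $D$ of degree $[K':K]$. Hence $K'=K$. As the characteristic is zero, $K_2/K$ is a regular extension. A regular extension is linearly disjoint from any extension algebraically independent of it \cite[Chapter VIII, \S4]{Lang}, and the claim follows.

Suppose now that the contraction vanishes. Choose a basis of the generic fiber $E_K$, and trivialize the line bundles at the generic points of $C$ and $D$. Then $s(x)=(f_1,\dots,f_r)\in K_1^r$ and $s'(x)=(f'_1,\dots,f'_r)\in K_2^r$ are nonzero, and $\sum f_if_i'=0$. By linear disjointness, the $f_i$ satisfy a nontrivial linear relation over $K$. This relation defines a saturated subsheaf $F\subset E$ of rank $r-1$, defined over $k$, with
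\[
0\neq s\in H^0(C,F\otimes L).
\]

Since $E$ is stable and degrees are integers, $\mu_{\max}(F)\leq\mu(E)-\frac{1}{r(r-1)}$. Let $(a,e)$ be the type of $(C,L)$, and let $g$ be the genus of $C$. Theorem \ref{flenner}, applied to the Harder--Narasimhan factors of $F$, gives $\mu_{\max}(F|_C)=a\,\mu_{\max}(F)$. By (\ref{adm}),
\[
\mu_{\max}(F|_C)+e\leq g+1-\frac{a}{r(r-1)}\leq g-(r-1).
\]
As $(C,L)$ is generic over $k$, Lemma \ref{vanish} gives $H^0(C,F\otimes L)=0$, a contradiction.
\end{proof}

\section{Restriction to curves on a surface}\label{s_surf}

We now show that the form (\ref{Phi}) has maximal rank when there are many components, and deduce Theorem \ref{main} for $n=2$. We keep the assumptions of Section \ref{s_orth}, and put
\[
\Delta:=r(r+1),\qquad q:=4r^6 .
\]
Since $r\geq2$, we have $q\geq\Delta^2(\Delta+1)$.

Let $p_i=(C_i,L_i)$, $i=1,\dots,m$, be pairs of admissible types, with $(p_1,\dots,p_m)$ generic over $k_0$. The union of the $C_i$ is nodal, and any two of them meet in at least two points. For each ordered pair $i\neq j$, choose $x_{ij}\in C_i\cap C_j$ so that $x_{ij}\neq x_{ji}$, and orient it from $C_i$ to $C_j$. Choose the isomorphism of fibers at $x_{ij}$ over $k_0\langle p_i,p_j\rangle$. Give $x_{ij}$ a weight $t_{ij}$, where the $t_{ij}$ are algebraically independent over $k_0(p_1,\dots,p_m)$. All other nodes receive an arbitrary orientation and weight zero.

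\begin{prop}\label{maxrank}
Assume that every type which occurs among $p_1,\dots,p_m$ occurs at least $q$ times. Then the left kernel or the right kernel of $\Phi_t$ is zero.
\end{prop}

The proof uses the following count several times.

\begin{lem}\label{count}
Let $(w_1,\dots,w_N)$ be a generic point over $k$ of a product of varieties, and let $k'/k$ have transcendence degree $\delta$. Then all but at most $\delta$ of the $w_j$ are generic over $k'$.
\end{lem}

\begin{proof}
Passing from $k$ to $k'$ lowers the transcendence degree of the whole tuple by at most $\delta$. It lowers it by at least the number of $w_j$ which cease to be generic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{maxrank}]
By Theorem \ref{flenner} and Corollary \ref{bound}, the spaces $U_i$ and $U_i'$ have dimension at most $\Delta$. Their dimensions depend only on the type of $p_i$. We fix bases of both over $k_0\langle p_i\rangle$.

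Suppose that $s=(s_i)$ and $s'=(s'_j)$ are nonzero elements of the left and right kernels. Put $T:=\{i:s_i\neq0\}$ and $T':=\{j:s_j'\neq0\}$. The rank of $\Phi_t$ is the largest among all values of the $t_{ij}$. So Lemma \ref{linalg}, applied to a variation of a single $t_{ij}$, yields
\begin{equation}\label{orth}
\langle s_i,s'_j\rangle_{x_{ij}}=0\qquad\text{for all }i\neq j .
\end{equation}

\emph{Step 1: both $T$ and $T'$ have more than $\Delta^2$ elements.}
Scale $s$ so that one of its coordinates equals $1$. Put $k_T:=k_0\langle p_i:i\in T\rangle$ and $k_s:=k_T\langle s\rangle$. The extension $k_s/k_T$ has transcendence degree less than $\Delta|T|$. The tuples $w_j:=(p_j,(t_{ij})_{i\in T})$, $j\notin T$, are jointly generic over $k_T$.

We claim that $w_j$ is not generic over $k_s$ when $j\notin T$ and $U_j'\neq0$. Suppose that it is, and choose a nonzero $\sigma\in U_j'$ defined over $k_0\langle p_j\rangle$. Then
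\[
0=\Phi_t(s,\sigma)=\sum_{i\in T}t_{ij}\,\langle s_i,\sigma\rangle_{x_{ij}} .
\]
The coefficients $\langle s_i,\sigma\rangle_{x_{ij}}$ lie in $k_s\langle p_j\rangle$, over which these $t_{ij}$ are algebraically independent. So the coefficients vanish. This contradicts Proposition \ref{nonorth} for the fields $k_s$ and $k_0\langle p_j\rangle$, which are independent over $k_0$.

Since $s'\neq0$, the space $U'_j$ is nonzero for some type, hence for at least $q$ indices $j$. By the claim and Lemma \ref{count}, $q<|T|+\Delta|T|$. Thus $|T|>\Delta^2$. The hypotheses of Proposition \ref{nonorth} are symmetric in the two curves, so the same argument gives $|T'|>\Delta^2$.

\emph{Step 2: finding an independent pair.}
The argument is an algebraic version of the removal of correlations by conditioning, used in probability, cf. \cite{RT}. Write $[s_i]$ and $[s'_j]$ for the corresponding points of projective spaces. We choose $i_1,\dots,i_\Delta\in T$ and fields
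\[
k^0:=k_0,\qquad k^{\alpha}:=k^{\alpha-1}\langle p_{i_\alpha},[s_{i_\alpha}]\rangle,\qquad \alpha=1,\dots,\Delta,
\]
so that $p_{i_\alpha}$ is generic over $k^{\alpha-1}$. To see that this is possible, note that $k^\alpha$ has transcendence degree at most $\alpha(\Delta-1)$ over $k_0\langle p_{i_1},\dots,p_{i_\alpha}\rangle$. By Lemma \ref{count}, at most $\alpha+\alpha(\Delta-1)=\alpha\Delta$ of the $p_i$ fail to be generic over $k^\alpha$. Step 1 therefore allows us to continue up to $\alpha=\Delta$. It also provides $j\in T'$ with $p_j$ generic over $k^\Delta$. In particular, $j$ differs from all the $i_\alpha$.

Let $\tau_\alpha$ be the transcendence degree of $(p_j,[s_j'])$ over $k^\alpha$, and let $\tau$ be the dimension of the variety $\mathcal{P}_{a,e}$ which contains $p_j$. Then
\[
\tau+\Delta-1\geq\tau_0\geq\tau_1\geq\dots\geq\tau_\Delta\geq\tau .
\]
Hence $\tau_{\alpha-1}=\tau_\alpha$ for some $\alpha$. This means that $k^\alpha$ and $k^{\alpha-1}\langle p_j,[s'_j]\rangle$ are algebraically independent over $k^{\alpha-1}$. Both $p_{i_\alpha}$ and $p_j$ are generic over $k^{\alpha-1}$. Proposition \ref{nonorth}, applied to suitable multiples of $s_{i_\alpha}$ and $s'_j$, now contradicts (\ref{orth}).
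\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n=2$]
A semistable sheaf has a filtration with torsion-free stable factors of the same slope, and it restricts to a filtration by subbundles on a general curve. By the observations at the start of Section \ref{s_twist}, we may assume that $E$ is stable of rank $r\geq2$, and it is enough to treat a critical degree.

Let $l\geq40d^2r^9$. Fix the value $\nu\in(-1,1)$ of $\nu(E|_C\otimes L)$ in a critical degree, for $C\in|lH|$. We have $\nu\equiv l\mu(E)$ modulo $\mathbb{Z}$. Put $a:=dr^3$. Choose $m_2\equiv l$ modulo $a$ with $q\leq m_2<q+a$, and write
\[
l=m_1a+m_2(a+1).
\]
Since $l\geq9aq+3a^2\geq a(7q+a+1)+(a+1)(q+a)$, we have
\begin{equation}\label{m1}
m_1\geq7q+a+1\geq6q+2+m_2 .
\end{equation}

Choose $\nu_1,\nu_2\in[-\frac12,\frac12]$ congruent modulo $\mathbb{Z}$ to $a\mu(E)$ and $(a+1)\mu(E)$ respectively. Then $z:=\nu-m_1\nu_1-m_2\nu_2$ is an integer. By (\ref{m1}),
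\[
|z|\leq1+\tfrac12(m_1+m_2)\leq m_1-3q.
\]
So we can write $m_1=m_-+m_0+m_+$, with $m_-,m_0,m_+\geq q$ and $m_+-m_-=z$.

Take $m_2$ generic pairs with $C_i\in|(a+1)H|$ and $\nu(E|_{C_i}\otimes L_i)=\nu_2$. Take also $m_-$, $m_0$ and $m_+$ generic pairs with $C_i\in|aH|$ and $\nu(E|_{C_i}\otimes L_i)$ equal to $\nu_1-1$, $\nu_1$ and $\nu_1+1$ respectively. These four types are admissible, and each occurs at least $q$ times. The union of the $C_i$ lies in $|lH|$, and
\[
\sum\dim U_i-\sum\dim U_i'=\sum\chi(E\otimes L_i)=r\nu .
\]
By Proposition \ref{maxrank}, $\dim\ker\Phi_t=\max\{0,r\nu\}$. By Proposition \ref{glue}, a general pair $(C,L)$ with $C\in|lH|$ and $\chi(E\otimes L)=r\nu$ has $h^0(E\otimes L)\leq\max\{0,r\nu\}$. The opposite inequality is trivial.
\end{proof}

\section{Higher dimensions and minimal resolutions}\label{s_high}

In this section we complete the proofs of the three theorems from the Introduction. We pass to higher dimensions by splitting one entry of the multidegree at a time, as is done for Harder--Narasimhan slopes in \cite[\S5]{Fin}.

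\begin{proof}[Proof of Theorem \ref{main}]
Let $d$ and $c$ be positive integers such that $H^n\leq d$ and $H^i(X,\OO_X(jH))=0$ for $i>0$, $j\geq c$. Define $l_0(2,d,c,r):=40d^2r^9$. For $n\geq3$, put $a:=dr^3$, $B:=(r+1)a$ and
\[
l_0(n,d,c,r):=\max\{c+B,\ l_0(n-1,Bd,c+B,r)\}.
\]
This function is non-decreasing in $d,c,r$ and polynomially bounded in $r$. We show by induction on $n$ that it has the required property. We may assume that $n\geq3$ and $\rk E=r\geq2$.

Write $l_1=b+m\cdot ra$ with $a\leq b<B$ and $m\geq0$. Take general divisors $D_0\in|bH|$ and $D_1,\dots,D_m\in|raH|$. Each $D_j$ is a normal variety of degree at most $Bd$, and $H^i(D_j,\OO(uH))=0$ for $i>0$, $u\geq c+B$. The sheaf $E|_{D_j}$ is torsion-free, and it is semistable by Theorem \ref{flenner}.

Let $S\subset X$ be the intersection of general members of $|l_2H|,\dots,|l_{n-1}H|$, and put $C_j:=S\cap D_j$. Since $l_i\geq c+B$, the maps $H^0(X,\OO(l_iH))\to H^0(D_j,\OO(l_iH))$ are surjective. So $C_j$ is a general curve of multidegree $(l_2,\dots,l_{n-1})$ on $D_j$. By induction, $E|_{C_j}$ satisfies (\ref{R}).

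For $j\geq1$, the slope $ra\,l_2\cdots l_{n-1}\,\mu(E)$ of $E|_{C_j}$ is an integer. Hence there is a line bundle $L_j$ on $C_j$ such that $E\otimes L_j$ has no cohomology. Let $L_0$ be a general line bundle of any degree on $C_0$. Apply Proposition \ref{glue}, with $t=0$, to the nodal curve $\bigcup C_j$ and the system cut on $S$ by $|l_1H|$. For a general curve $C$ in this system, it gives a line bundle $L$ with
\[
\chi(E\otimes L)=\chi(E\otimes L_0),\qquad h^0(E\otimes L)\leq h^0(E\otimes L_0)=\max\{0,\chi(E\otimes L)\}.
\]
As the degree of $L_0$ is arbitrary, this covers the critical degrees. Thus $E|_C$ satisfies (\ref{R}). By openness, so does the restriction to a general curve of multidegree $(l_1,\dots,l_{n-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Put $l:=l_1\cdots l_{n-1}$. The Harder--Narasimhan filtration of $E$ restricts to a filtration of $E|_C$ by subbundles, whose factors satisfy (\ref{R}) by Theorem \ref{main}. Let $E'\subset E$ be the term formed by the slopes with $l\mu_i+e+1-g>0$. Then $H^1(C,E'\otimes L)=0$ and $H^0(C,(E/E')\otimes L)=0$. Hence $h^0(E\otimes L)=\chi(E'\otimes L)$, which is (\ref{eq_formula}).

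If $r$ divides $l$, then $\chi(E\otimes L)=0$ in the degree $e=g-1-l\mu(E)$. In this degree the right-hand side of (\ref{eq_formula}) vanishes exactly when all $\mu_i$ equal $\mu(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_mrc}]
By \cite[\S1]{FMP}, for $\gamma\gg0$ and $L:=\OO_C(u)(-\Gamma)$,
\begin{equation}\label{betti}
b_{i+1,u-1}(\Gamma)=h^0\big(C,\textstyle\bigwedge^iM\otimes L\big),\qquad b_{i,u}(\Gamma)=h^1\big(C,\textstyle\bigwedge^iM\otimes L\big).
\end{equation}
Here $L$ is general of its degree, because $\gamma\geq g$. As $\gamma$ runs from $P(u-1)$ to $P(u)-1$, the number $\chi(L)=P(u)-\gamma$ takes all values from $1$ to $\deg C$.

If $M$ is semistable, then so are its exterior powers, since we are in characteristic zero. By Theorem \ref{main} they satisfy (\ref{R}) on $C$, and (\ref{mrc}) follows from (\ref{betti}).

If $M$ is not semistable, its extreme Harder--Narasimhan slopes satisfy $\mu_1>\mu_N$. We have $\mu_1\leq0$ because $M$ is a subsheaf of a trivial bundle. We have $\mu_N\geq-H^n$ because $M(1)$ is globally generated. For large $l:=l_1\cdots l_{n-1}$, there is an integer $z$ with $-l\mu_1<z<-l\mu_N$, and then $1\leq z\leq lH^n=\deg C$. There are arbitrarily large $\gamma$ with $\chi(L)=z$. For these, Theorem \ref{formula} and Riemann--Roch give
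\[
h^0(M\otimes L)\geq l\mu_1+z>0,\qquad h^1(M\otimes L)\geq-l\mu_N-z>0 .
\]
So (\ref{mrc}) fails for $i=1$.
\end{proof}

\section{Examples and remaining questions}\label{s_ex}

We close with two examples which limit possible improvements of Theorem \ref{main}, and with two questions which our method does not answer.

\textbf{Example 1.} Let $M_l$ be the kernel of $H^0(\PP^2,\OO(l))\otimes\OO\to\OO(l)$. It is semistable \cite{Fle}, of rank $r=l(l+3)/2$. The equation of a smooth curve $C$ of degree $l$ is a nonzero section of $M_l|_C$. Every line bundle $L$ of degree $g$ on $C$ is effective, so $H^0(M_l\otimes L)\neq0$. On the other hand, $\chi(M_l\otimes L)=r-l^2<0$ for $l\geq4$. Hence $l_0$ must grow at least like $\sqrt r$ on the plane.

\textbf{Example 2.} In Example 1 the restriction is unstable. The following variant of Raynaud's construction \cite{Ray} shows that this is not the only obstacle. Let $C$ be a smooth ample curve of genus $g$ on an abelian surface $A$. By Mukai \cite{Muk}, there is a simple semihomogeneous bundle $R$ on $A$ with $c_1(R)/\rk R=[C]/(3g-3)$. It has a nonzero section, and its translates are the bundles $R\otimes\alpha$, $\alpha\in\Pic^0(A)$. Its pull-back under some isogeny is a sum of copies of one line bundle, so $R$ is semistable on every smooth curve. Its slope on $C$ is $2/3$.

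Translating a section shows that $H^0(C,R\otimes\alpha)\neq0$ for general $\alpha$. The curve $C$ generates the quotient of its Jacobian by $\Pic^0(A)$, which has dimension $g-2$. So a general $L\in\Pic^{g-2}(C)$ has the form $\alpha|_C(D)$, with $\alpha$ general and $D$ effective. Thus $H^0(C,R\otimes L)\neq0$, although $\nu(R|_C\otimes L)=-1/3$.

\textbf{Question 1.} What is the true order of growth of $l_0$ on a surface? For the plane, we only know that it lies between $r^{1/2}$ and $r^9$.

\textbf{Question 2.} Let $E$ be stable, and fix $k\geq1$ and $\chi\leq0$. On a general curve of large multidegree, do the line bundles $L$ with $\chi(E\otimes L)=\chi$ and $h^0(E\otimes L)\geq k$ form a locus of the expected codimension $k(k-\chi)$? Theorem \ref{main} gives the case $k=1$, $\chi=0$.

\end{document}
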